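\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\d}{\, d}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title[Repeated differentiation: a short proof]{A short proof of the limit law for repeated derivatives of polynomials with i.i.d. rotationally invariant roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C15; Secondary 60B10, 60F15}

\begin{document}

\begin{abstract}
Draw the $n$ roots of a polynomial independently from a rotationally invariant law on the complex plane, and differentiate $k_n$ times, where $k_n/n \to t < 1$. Hoskins and Kabluchko conjectured a formula for the limiting distribution of the remaining zeros, and O'Rourke and Jalowy recently proved it under logarithmic moment conditions. We give a short elementary proof, which needs no moment condition and yields almost sure convergence. It compares the derivative, for each finite $n$, with an explicit product built from the moduli of the roots. Both directions of the comparison follow from one inequality for a single random point on the unit circle.
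\end{abstract}

\maketitle

\section{Introduction}

By the Gauss--Lucas theorem, differentiation never moves the zeros of a polynomial out of their convex hull. Where they go inside the hull is a subtler matter, and the limiting distribution of the original zeros does not decide it. The zeros of $z^n-1$ equidistribute on the unit circle and collapse to the origin in one step, while independent uniform points on the same circle drift inward gradually.

This paper concerns independent roots. Fix a rotationally invariant probability measure $\mu_0$ on $\C$, sample an independent and identically distributed (i.i.d.) sequence $X_1, X_2, \ldots$ from it, and put
\[ p_n(z) = \prod_{j=1}^n (z - X_j). \]
For $0 \leq k < n$, write $\mu_n^{(k)}$ for the probability measure that gives mass $1/(n-k)$ to each zero of the derivative $p_n^{(k)}$, with repetition according to multiplicity. The first result says that these measures have a limit.

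\begin{theorem} \label{thm:main}
Suppose that $\mu_0$ is any rotationally invariant probability measure on $\C$ and that the integers $k_n \geq 0$ satisfy $k_n/n \to t \in [0,1)$. Then, almost surely, $\mu_n^{(k_n)}$ converges weakly to a nonrandom probability measure $\mu_t$ determined by $\mu_0$ and $t$.
\end{theorem}

The second identifies the limit. Denote the radial distribution function of $\mu_0$ and its quantile function by
\[ F_0(x) = \mu_0(\{ |z| \leq x \}), \qquad Q_0(u) = \inf \{ x \geq 0 : F_0(x) \geq u \}, \quad 0 < u < 1. \]

\begin{theorem}[Description of the limit] \label{thm:description}
The measure $\mu_t$ is the law of
\begin{equation} \label{eq:mut}
    Q_0(\xi_t) \frac{\xi_t - t}{\xi_t} \, U,
\end{equation}
where $\xi_t$ and $U$ are independent and uniform on $(t,1)$ and on the unit circle, respectively. It is rotationally invariant, with radial quantile function
\begin{equation} \label{eq:Qt}
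    Q_t(u) = Q_0(t + (1-t)u) \frac{(1-t)u}{t + (1-t)u}, \quad 0 < u < 1.
\end{equation}
\end{theorem}

These statements contain the two main theorems of O'Rourke \cite{OR}, which give convergence in probability for $0<t<1$ when $\int \log(1+|z|) \d\mu_0 < \infty$. Our main purpose is to give a simpler proof. The argument also removes the moment condition, which answers a question raised in \cite{OR}, and it gives almost sure convergence at no extra cost.

Here are two examples. For the uniform law on the unit circle, $Q_0 = 1$, so the limit is the law of $(1 - t/\xi_t)U$ and fills the disk of radius $1-t$. For $Q_0(u) = e^{1/(1-u)}$, the logarithmic moment is infinite, and neither \cite{OR} nor \cite{J} applies. In this case the limit is the law of $e^{1/(1-\xi_t)}(1-t/\xi_t)U$.

\subsection{Background and related results}

Pemantle and Rivin \cite{PR} conjectured that one differentiation preserves the limiting distribution of i.i.d. roots with an arbitrary law, and Kabluchko \cite{K} proved this. Growing numbers of derivatives were treated by Michelen and Vu \cite{MV} and by Angst, Nguyen, and Poly \cite{ANP}. Zhu \cite{Z} reached every $k_n = o(n)$, so the case $t=0$ above is already known without any symmetry.

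For $t>0$ and rotationally invariant data, O'Rourke and Steinerberger \cite{OS} predicted a transport equation for the radial density. Hoskins and Kabluchko \cite{HK} found the formula \eqref{eq:Qt} and conjectured it for i.i.d. roots. For polynomials with independent coefficients, the formula can be read off from the sizes of the coefficients \cite{KZ, FY, HK}. It also holds for certain deterministic roots spaced evenly on concentric circles \cite{NV, HP}.

The conjecture has two earlier proofs, found independently. O'Rourke \cite{OR} bounds the logarithmic potential of $\mu_n^{(k_n)}$ from above by Cauchy's estimate and a uniform law of large numbers. He bounds it from below by a coefficient estimate for multi-affine polynomials and the Efron--Stein inequality. The two bounds are different variational problems, which he shows to have the same value, and local $L^2$ estimates then give convergence of the measures. Jalowy \cite{J} uses leave-one-out identities and martingale concentration to derive a self-consistent equation for the Stieltjes transform, and he reaches laws without a density by perturbation. He obtains almost sure convergence when $\int |\log|z||^{2+\delta} \d\mu_0 < \infty$ for some $\delta>0$. His method also covers the heat flow and some laws without rotational symmetry, which ours does not address.

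\subsection{Overview}

Condition on the moduli $r_1 \leq \cdots \leq r_n$ of the roots, and let $q_n$ be the monic multiple of $p_n^{(k)}$. We show that $|q_n(z)|$ is, with high probability, within a factor $e^{o(n)}$ of
\[ M_n(z) = \prod_{j=k+1}^n \max\Big\{ |z|, \, r_j \frac{j-k}{j} \Big\}. \]
The Laplacian of $\log M_n$ is carried by the circles of radii $r_j (j-k)/j$, and these radii are the discrete form of \eqref{eq:mut}. The upper and lower bounds involve the same quantity $M_n$, so no variational problem arises. They are also uniform in the moduli, and we take limits only of measures, never of potentials. For this reason we need no moment condition and no tightness estimate.

Several ingredients come from earlier work. From \cite{OR} we take the idea of viewing the derivative as a multi-affine polynomial in the phases and selecting the monomial attached to the largest moduli, as well as the use of a Cauchy-type estimate in the other direction. Lemma \ref{lem:multi} is a negative-moment version of a coefficient inequality of Mahler \cite{M}, proved by the induction that \cite{OR} uses for the logarithm. Comparing a polynomial with its maximal term is classical. In this subject it underlies \cite{KZ, FY}, and the related comparison of roots with ratios of consecutive coefficients drives \cite{HP}. The step from pointwise bounds to Corollary \ref{cor:conc} follows the usual route to Offord-type estimates; see Sodin \cite{S}. What we add is the finite-$n$ comparison in Lemma \ref{lem:key} and its derivation from the single inequality \eqref{eq:one}.

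Section \ref{sec:prelim} sets up notation and records standard facts. Section \ref{sec:proof} contains the proofs. No result from the works discussed above is assumed.

\section{Preliminaries} \label{sec:prelim}

\subsection{Notation}

Throughout, $U$ is uniform on the unit circle, $\sigma_\rho$ is the law of $\rho U$ for $\rho \geq 0$, and $\lambda$ is planar Lebesgue measure. A \emph{test function} is a smooth real function on $\C$ with compact support. Empty products equal $1$, and $0^s = \infty$ for $s<0$. The letter $C$ always denotes the absolute constant $C \geq 1$ of Lemma \ref{lem:one}.

\subsection{Quantile functions}

Since $F_0$ is right-continuous,
\begin{equation} \label{eq:inverse}
    Q_0(u) \leq x \iff u \leq F_0(x), \qquad 0<u<1, \ x \geq 0.
\end{equation}
Thus $Q_0$ is finite, non-decreasing, and left-continuous, with at most countably many discontinuities. Let $R_j = |X_j|$, and let $R_{n,(1)} \leq \cdots \leq R_{n,(n)}$ be the increasing rearrangement of $R_1, \ldots, R_n$. The following fact is standard.

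\begin{proposition} \label{prop:quantile}
On an event of probability one, $R_{n,(j_n)} \to Q_0(v)$ whenever $j_n/n \to v$ and $v \in (0,1)$ is a continuity point of $Q_0$.
\end{proposition}

\begin{proof}
By the Glivenko--Cantelli theorem, almost surely the empirical distribution function $\widehat F_n$ of $R_1, \ldots, R_n$ tends to $F_0$ everywhere. Note that $R_{n,(j)} \leq x$ exactly when $j/n \leq \widehat F_n(x)$. If $0 \leq x < Q_0(v)$, then $F_0(x) < v$ by \eqref{eq:inverse}, so eventually $R_{n,(j_n)} > x$. If $x > Q_0(v)$, then $x \geq Q_0(v')$ for some $v'>v$. Hence $F_0(x) > v$, and eventually $R_{n,(j_n)} \leq x$.
\end{proof}

\subsection{Assumptions and preliminary definitions}

Take $n$ so large that $k = k_n < n$, and put $m = m_n = n-k$ and $r_j = R_{n,(j)}$. By rotational invariance we may assume that $X_j = R_j \Theta_j$, where the phases $\Theta_j$ are i.i.d. copies of $U$, independent of the moduli. The permutation that sorts $R_1, \ldots, R_n$ (with ties broken by index) depends only on the moduli. Therefore
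\[ p_n(z) = \prod_{l=1}^n (z - r_l U_l) = \sum_{j=0}^n a_j z^j, \]
where $U_1, \ldots, U_n$ are again i.i.d. copies of $U$, independent of the moduli. We write $\E_U$ and $\Prob_U$ for integration over these phases, with the moduli held at arbitrary fixed values.

The monic multiple of $p_n^{(k)}$ is
\begin{equation} \label{eq:q}
    q_n(z) = \sum_{j=k}^n c_j a_j z^{j-k}, \qquad c_j = \binom{j}{k} \Big/ \binom{n}{k} = \prod_{l=j+1}^n \frac{l-k}{l}.
\end{equation}
Define $b_j = r_{j+1} \cdots r_n$ for $0 \leq j \leq n$, and $\rho_j = r_j (j-k)/j$ for $k < j \leq n$. Then $c_j b_j = \rho_{j+1} \cdots \rho_n$ for $k \leq j \leq n$. Since $\rho_{k+1} \leq \cdots \leq \rho_n$, it follows that
\begin{equation} \label{eq:M}
    M_n(z) := \prod_{j=k+1}^n \max\{|z|, \rho_j\} = \max_{k \leq j \leq n} c_j b_j |z|^{j-k}.
\end{equation}
Indeed, the $j$-th term on the right selects $|z|$ from the first $j-k$ factors and $\rho_l$ from the others, and for some $j$ this is the larger choice in every factor. We will compare $\mu_n^{(k)}$ with the probability measure
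\[ \nu_n = \frac{1}{m} \sum_{j=k+1}^n \sigma_{\rho_j}. \]

\subsection{Logarithmic potential}

We use two textbook facts \cite{R}. First, for a compactly supported probability measure $\nu$, the potential $L_\nu(z) = \int \log|z-w| \d\nu(w)$ is locally integrable and satisfies $\Delta L_\nu = 2\pi\nu$ as a distribution. Second, Jensen's formula gives
\begin{equation} \label{eq:jensen}
    \E \log|z - \rho U| = \log \max\{|z|, \rho\}.
\end{equation}
The potentials of $\mu_n^{(k)}$ and $\nu_n$ are thus $\frac1m \log|q_n|$ and $\frac1m \log M_n$. Consequently, for every test function $\varphi$,
\begin{equation} \label{eq:green}
    D_n(\varphi) := \int \varphi \d\mu_n^{(k)} - \int \varphi \d\nu_n = \frac{1}{2\pi m} \int_\C \Delta\varphi(z) \log \frac{|q_n(z)|}{M_n(z)} \d\lambda(z).
\end{equation}

\subsection{The limiting distribution}

From now on $\mu_t$ denotes the law of \eqref{eq:mut}. Substituting $\xi_t = t + (1-t)\xi_0$, with $\xi_0$ uniform on $(0,1)$, shows that it is also the law of $Q_t(\xi_0)U$, where $Q_t$ is given by the formula \eqref{eq:Qt}.

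\begin{proposition} \label{prop:nu}
Almost surely, $\nu_n \to \mu_t$ weakly.
\end{proposition}

\begin{proof}
For $0<u<1$, let $j_n(u) = k_n + \lceil m_n u \rceil$. This function takes each value in $\{k_n+1, \ldots, n\}$ on an interval of length $1/m_n$, and $j_n(u)/n \to t + (1-t)u$. On the event of Proposition \ref{prop:quantile}, we therefore have $\rho_{j_n(u)} \to Q_t(u)$ for all but countably many $u$. For bounded continuous $\varphi$, dominated convergence gives
\[ \int \varphi \d\nu_n = \int_0^1 \E \varphi(\rho_{j_n(u)} U) \d u \longrightarrow \int_0^1 \E \varphi(Q_t(u) U) \d u = \int \varphi \d\mu_t, \]
where the expectations are over $U$ alone.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:description}} \label{sec:proof}

We will prove Theorem \ref{thm:main} with the measure $\mu_t$ just defined. Theorem \ref{thm:description} then only requires us to identify its radial quantile function.

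\begin{proof}[Proof of Theorem \ref{thm:description}]
The law of $Q_t(\xi_0)U$ is rotationally invariant, and its radial distribution function is $F_t(x) = \Prob(Q_t(\xi_0) \leq x)$. As $Q_t$ is non-decreasing and left-continuous, the set $\{u \in (0,1) : Q_t(u) \leq x\}$ equals $(0,F_t(x)] \cap (0,1)$. Hence $Q_t(u) = \inf\{x \geq 0 : F_t(x) \geq u\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Everything rests on the next estimate, which we prove in Section \ref{sec:key}. Positive exponents control $|q_n|$ from above, and negative exponents control it from below.

\begin{lemma}[Comparison with the maximal term] \label{lem:key}
For all moduli $0 \leq r_1 \leq \cdots \leq r_n$, all $z \neq 0$, and all real $s$ with $0 < |s| \leq 1/2$,
\[ \E_U |q_n(z)|^s \leq (n+1)^2 e^{C s^2 n} M_n(z)^s. \]
\end{lemma}

\begin{corollary} \label{cor:conc}
Let $\varphi$ be a test function, and put $A = \int |\Delta\varphi| \d\lambda$. For all moduli and all $0 < \eps \leq 1$,
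\[ \Prob_U \big( |D_n(\varphi)| > \eps A \big) \leq 2(n+1)^2 \exp\Big( -\frac{\eps^2 m^2}{4Cn} \Big). \]
\end{corollary}

\begin{proof}
By \eqref{eq:green} we may assume $A>0$. Let $\tau$ be the probability measure with density $|\Delta\varphi|/A$, and set
\[ Y(z) = \log \frac{|q_n(z)|}{M_n(z)}, \qquad Z = \int |Y| \d\tau. \]
Then $|D_n(\varphi)| \leq AZ/m$ by \eqref{eq:green}. For $0 < s \leq 1/2$, convexity of the exponential, Tonelli's theorem, and Lemma \ref{lem:key} with exponents $\pm s$ give
\[ \E_U e^{sZ} \leq \int \E_U \big[ e^{sY(z)} + e^{-sY(z)} \big] \d\tau(z) \leq 2(n+1)^2 e^{Cs^2 n}. \]
By Markov's inequality, $\Prob_U(Z > \eps m) \leq 2(n+1)^2 e^{Cs^2 n - s\eps m}$. Choose $s = \eps m/(2Cn)$, which is at most $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound in Corollary \ref{cor:conc} does not depend on the moduli, so it also holds for the unconditional probability. It is summable in $n$ because $m_n/n \to 1-t > 0$. By the Borel--Cantelli lemma, $D_n(\varphi) \to 0$ almost surely for each test function $\varphi$. Together with Proposition \ref{prop:nu}, this shows that almost surely
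\[ \int \varphi \d\mu_n^{(k_n)} \longrightarrow \int \varphi \d\mu_t \]
for all $\varphi$ in a countable family of test functions that is uniformly dense in the real continuous functions of compact support. Thus $\mu_n^{(k_n)} \to \mu_t$ vaguely, almost surely. All of these are probability measures, so the convergence is weak.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}} \label{sec:key}

We begin with a single phase.

\begin{lemma} \label{lem:one}
There is an absolute constant $C \geq 1$ such that, for all $\alpha, \beta \in \C$ and all real $s$ with $0 < |s| \leq 1/2$,
\begin{equation} \label{eq:one}
    \E |\alpha + \beta U|^s \leq e^{Cs^2} \max\{|\alpha|, |\beta|\}^s.
\end{equation}
\end{lemma}

\begin{proof}
The case $\alpha = \beta = 0$ is trivial. The law of $|\alpha + \beta U|$ depends only on the unordered pair $|\alpha|, |\beta|$, so by scaling we may take $\beta = 1$ and $\alpha \in [0,1]$. The variable $V = \log|\alpha + U|$ then has mean zero by \eqref{eq:jensen}. Since $|\operatorname{Im} U| \leq |\alpha + U| \leq 2$, we have $|V| \leq W$, where $W = \log(2/|\operatorname{Im} U|)$. The inequality $e^x \leq 1 + x + x^2 e^{|x|}$ now yields
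\[ \E e^{sV} \leq 1 + s^2 \, \E\big[ W^2 e^{W/2} \big]. \]
The last expectation is an absolute constant. It is finite because $|\sin\theta|^{-1/2} \log^2 (2/|\sin\theta|)$ is integrable on $[0,2\pi]$.
\end{proof}

For negative exponents we apply \eqref{eq:one} to one phase at a time.

\begin{lemma} \label{lem:multi}
Let $f(u_1, \ldots, u_N)$ be a complex polynomial of degree at most one in each variable, and let $\gamma$ be any one of its coefficients. If $U_1, \ldots, U_N$ are independent copies of $U$ and $-1/2 \leq s < 0$, then
\[ \E |f(U_1, \ldots, U_N)|^s \leq e^{Cs^2 N} |\gamma|^s. \]
\end{lemma}

\begin{proof}
We induct on $N$, the case $N=0$ being an equality. Write $f = f_0 + u_N f_1$, where $f_0$ and $f_1$ do not involve $u_N$. One of these two polynomials, call it $g$, has $\gamma$ as a coefficient. Integrating over $U_N$ by \eqref{eq:one}, and using $s<0$, we get
\[ \E |f|^s \leq e^{Cs^2} \, \E \max\{|f_0|, |f_1|\}^s \leq e^{Cs^2} \, \E|g|^s. \]
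Now apply the induction hypothesis to $g$.
\end{proof}

For positive exponents we apply \eqref{eq:one} to the factors of $p_n$.

\begin{lemma} \label{lem:coef}
For $0 \leq j \leq n$ and $0 < s \leq 1/2$,
\[ \E_U |a_j|^s \leq (n+1) e^{Cs^2 n} b_j^s. \]
\end{lemma}

\begin{proof}
Since $a_n = b_n = 1$, we may assume $j<n$. Put $r = r_{j+1}$. If $r=0$, then $z^{j+1}$ divides $p_n$, and $a_j = 0$. If $r>0$, averaging over the $(n+1)$-st roots of unity $\omega$ gives
\[ a_j r^j = \frac{1}{n+1} \sum_{\omega} \omega^{-j} p_n(r\omega), \qquad \text{so} \qquad |a_j r^j|^s \leq \max_\omega |p_n(r\omega)|^s \leq \sum_\omega |p_n(r\omega)|^s. \]
By independence and \eqref{eq:one}, each of the $n+1$ summands satisfies
\[ \E_U |p_n(r\omega)|^s \leq e^{Cs^2 n} \prod_{l=1}^n \max\{r, r_l\}^s = e^{Cs^2 n} (r^j b_j)^s. \]
Sum over $\omega$ and divide by $r^{js}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
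Suppose first that $s>0$. The function $x \mapsto x^s$ is subadditive on $[0,\infty)$, so \eqref{eq:q}, Lemma \ref{lem:coef}, and \eqref{eq:M} give
\[ \E_U |q_n(z)|^s \leq (n+1) e^{Cs^2 n} \sum_{j=k}^n \big( c_j b_j |z|^{j-k} \big)^s \leq (n+1)^2 e^{Cs^2 n} M_n(z)^s. \]

Now suppose that $s<0$. By Vieta's formulas,
\[ a_j = (-1)^{n-j} \sum_{\substack{S \subset \{1, \ldots, n\} \\ |S| = n-j}} \ \prod_{l \in S} r_l U_l. \]
Hence $q_n(z)$ has degree at most one in each of $U_1, \ldots, U_n$. For $k \leq j \leq n$, the monomial $U_{j+1} \cdots U_n$ occurs only in the $j$-th term of \eqref{eq:q}, and its coefficient is $(-1)^{n-j} c_j b_j z^{j-k}$. By \eqref{eq:M}, one of these coefficients has modulus $M_n(z)$. Lemma \ref{lem:multi} therefore gives $\E_U |q_n(z)|^s \leq e^{Cs^2 n} M_n(z)^s$.
\end{proof}

\end{document}
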